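# Sharp stability of Gabor phase retrieval in the natural norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the connectivity of a spectrogram governs Gabor phase retrieval when the error is measured in $L^2$, or more generally in $L^p$, with no derivatives and no extra weights. If the spectrogram satisfies a Poincaré inequality, an $L^2$ error $\varepsilon$ in the magnitudes causes an error $O(\varepsilon\sqrt{\log\log(1/\varepsilon)})$ in the signal. This rate is optimal. In particular, a positive Cheeger constant does not imply Lipschitz stability. The Poincaré inequality is necessary for Lipschitz stability, and it is sufficient when the zeros of the spectrogram have bounded density. For every signal we determine the modulus of continuity of the reconstruction up to a logarithmic factor. All results hold in every dimension.

## 1. Introduction

Fix $d\ge1$ and $1\le p<\infty$. For functions on $\mathbb C^d$ put
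$$\|u\|=\Big(\int|u(z)|^pe^{-p|z|^2/2}\,dz\Big)^{1/p},$$
and let $\mathcal F^p$ be the space of entire functions of finite norm. The Bargmann transform $f\mapsto F$ identifies the modulation space $M^p(\mathbb R^d)$ with $\mathcal F^p$; recall that $M^2=L^2$. After a linear change of variables, $|F(z)|e^{-|z|^2/2}$ is the magnitude of the Gabor transform of $f$.

The stability problem is to bound
$$\operatorname{dist}(F,G)=\min_{|\tau|=1}\|G-\tau F\|\qquad\text{in terms of}\qquad \varepsilon=\big\||G|-|F|\big\|.$$
Let $L(F)\le\infty$ be the least constant such that $\operatorname{dist}(F,G)\le L(F)\varepsilon$ for all $G\in\mathcal F^p$. The *Poincaré constant* $P(F)\le\infty$ is the least constant such that
$$\inf_{\lambda\in\mathbb R}\|(\varphi-\lambda)F\|\le P(F)\|F\nabla\varphi\|$$
for all real, bounded, locally Lipschitz $\varphi$. It depends only on the data $|F|$. For $p=2$, $P(F)^{-2}$ is the spectral gap of the spectrogram. For $p=1$, $P(F)^{-1}$ is the Cheeger constant of the weight $|F|e^{-|z|^2/2}$.

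### Previous results

Phase retrieval from frames in infinite dimensions is never uniformly stable [CCD, AG], although the inverse map is continuous whenever it exists [AG]. For $p=2$ one even has $L(F)=\infty$ on a dense set [AAFG, APTW]. The question is therefore which signals can be recovered stably, and at what rate.

Alaifari, Daubechies, Grohs and Yin [ADGY] and Grohs and Rathmair [GR1, GR2] bounded the reconstruction error by Poincaré and Cheeger constants. Their estimates measure the data in first-order Sobolev norms, in which the forward map is not bounded on $L^2$. The paper [APTW] removes the derivative loss on bounded domains, and points out that the Cheeger bound comes with no converse. Führ and Getter [FG] bound $L(F)$ from below by a different, kernel-based constant. Their upper bound requires real scalars.

In the natural norm, the best positive result I know is due to Bertolini, de Dios Pont, Pineau, Ramos and Taylor [B+]: for $p=2$, $L(F)<\infty$ when $F$ is a polynomial. They also treat Hermite windows, and they describe understanding when $L^2$ stability holds as an important open problem. See also [BR].

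### New results

Constants $c,C>0$ depend only on $d$ and $p$ unless stated otherwise. Put $\kappa=4d+15$. In the four theorems, $F\in\mathcal F^p$ is normalized by $\|F\|=1$, and $P=P(F)$.

**Theorem 1 (stability).** If $P<\infty$, then for all $G\in\mathcal F^p$,
$$\operatorname{dist}(F,G)\le C(1+P)\log^\kappa(2+P)\;\varepsilon\,\big(\log\log(16+1/\varepsilon)\big)^{1/p}.$$
Conversely, $P\le CL(F)$ for every $F$.

**Theorem 2 (the iterated logarithm is sharp).** There are an $F$ with $P<\infty$, a sequence $G_n\to F$ and a constant $c_F>0$ such that $\varepsilon_n=\||G_n|-|F|\|>0$ and
$$\operatorname{dist}(F,G_n)\ge c_F\,\varepsilon_n\big(\log\log(1/\varepsilon_n)\big)^{1/p}.$$
Moreover, $|F|e^{-|z|^2/2}$ and its square decay exponentially and have positive Cheeger constants.

The loss comes from errors concentrated on very thin sets. These are detected by the Wiener amalgam norm
$$\|u\|_W=\Big(\int\sup_{|z-a|<1}|u(z)|^pe^{-p|z|^2/2}\,da\Big)^{1/p}.$$
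This norm is equivalent to $\|\cdot\|$ on $\mathcal F^p$, so the forward map $G\mapsto|G|$ is still Lipschitz. Put $\varepsilon_W=\||G|-|F|\|_W$, and define $L_W(F)$ like $L(F)$ with $\varepsilon_W$ in place of $\varepsilon$.

We say that $F$ has *bounded zero density* if the measure $\Delta\log|F|$ is uniformly bounded on unit balls. For $d=1$ this means that the number of zeros in a unit disc is bounded.

**Theorem 3 (characterizations of Lipschitz stability).**

(a) For every $F$, $L_W(F)<\infty$ if and only if $P<\infty$. More precisely,
$$cP^{1/(2d+3)}\le1+L_W(F)\le C(1+P)\log^\kappa(2+P).$$

(b) If $F$ has bounded zero density, then $L(F)<\infty$ if and only if $P<\infty$.

(c) $L(F)<\infty$ for every exponential polynomial $F$. These correspond to the finite linear combinations of time-frequency shifts of Hermite functions, and include all finite sums of shifted Gaussians.

The last theorem makes no assumption on $F$. Define the modulus of continuity and the weak Poincaré profile (compare [RW]) by
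$$\omega_F(t)=\sup\{\operatorname{dist}(F,G):\varepsilon\le t\},$$
$$\Pi_F(t)=\sup\Big\{\inf_\lambda\|(\varphi-\lambda)F\|:\ -1\le\varphi\le1,\ \|F\nabla\varphi\|\le t\Big\}.$$

**Theorem 4 (all signals).** If $0<\varepsilon\le1/2$, there is a locally Lipschitz complex function $\varphi$ with $|\varphi|\le1$ and
$$\|G-\varphi F\|+\|F\nabla\varphi\|\le C\varepsilon\log^{\kappa+1}(1/\varepsilon).\tag{1}$$
For $0<t\le1/2$,
$$c\,\big(t+\Pi_F(t)\big)\le\omega_F(t)\le C\log^{\kappa+1}(1/t)\,\big(t+\Pi_F(t)\big).\tag{2}$$

By (1), every approximate solution is close to $F$ times a factor that varies little where the spectrogram has mass. So, up to logarithms, disconnectedness is the only source of instability in the natural norm.

The exponent $\kappa$ is not optimized, and only the Gaussian window is treated.

## 2. Tools

We write $B_r$ and $D_r$ for balls in $\mathbb C^d$ and discs in $\mathbb C$ centered at $0$. The shifts
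$$u_a(z)=u(a+z)e^{-z\cdot\bar a-|a|^2/2}$$
commute with $\bar\partial$ and translate the function $|u|e^{-|z|^2/2}$. Hence, for fixed $R$,
$$\int\|u_a\|_{L^p(B_R)}^p\,da\asymp\|u\|^p,\qquad\int\sup_{B_R}|u_a|^p\,da\asymp\|u\|_W^p.\tag{3}$$
For entire $u$, the mean value inequality gives $\|u\|_W\asymp\|u\|$. Also $\varepsilon\le\varepsilon_W$. Since $\big||\lambda|-1\big|\,\|F\|\le\|G-\lambda F\|+\varepsilon$, we have
$$\operatorname{dist}(F,G)\le\varepsilon+2\inf_{\lambda\in\mathbb C}\|G-\lambda F\|.\tag{4}$$

We use three published results. A continuum is a compact connected set.

**(NPS)** (Nazarov, Polterovich and Sodin [NPS, Theorem 2.2].) Let $u\not\equiv0$ be harmonic near $\overline{D_1}$ with $u(0)=0$, and let $\beta=\log(\sup_{D_1}|u|/\sup_{D_{1/2}}|u|)$. Then
$$\operatorname{area}(\{u>0\}\cap D_1)\ge c/\log\max(\beta,3).$$

**(B)** (Beurling; see [GM, Chapter III].) Suppose a continuum $\Gamma$ contains $w$ and meets the circle $\partial D(w,R)$. Then the harmonic measure of that circle at $\zeta\in D(w,R)\setminus\Gamma$ is at most $C(|\zeta-w|/R)^{1/2}$.

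**(T)** Every planar continuum $\Gamma$ carries a positive measure $\nu$ with $\nu(\Gamma)\ge c\operatorname{diam}\Gamma$ and $|\int(\zeta-w)^{-1}d\nu(\zeta)|\le1$ for almost every $w$. This is Tolsa's theorem $\gamma\le C\gamma_+$ [T, Theorem 1.1], combined with the classical bound $\gamma(\Gamma)\ge\frac14\operatorname{diam}\Gamma$ for analytic capacity.

We also need a standard $\bar\partial$-estimate, which for $p=2$ is Hörmander's. Let
$$Tu(z)=\pi^{-d}\int u(w)e^{z\cdot\bar w-|w|^2}dw.$$
The function $Tu$ is entire, and $T$ commutes with the shifts.

**Lemma 5.** If $u$ is locally Lipschitz and $\|u\|<\infty$, then $\|u-Tu\|\le C\|\bar\partial u\|$.

*Proof.* Apply the Cauchy–Pompeiu formula on complex lines through $0$ and average over the lines. This shows that $u(0)$ differs from the mean of $u$ on $\partial B_R$ by at most $C\int_{B_R}|\bar\partial u|\,|w|^{1-2d}dw$. Averaging in $R$ against the Gaussian gives
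$$|u(0)-Tu(0)|\le C\int|\bar\partial u(w)|e^{-|w|^2/2}\cdot|w|^{1-2d}e^{-|w|^2/4}\,dw.$$
Apply this to every $u_a$ and use Young's inequality. ∎

## 3. A uniform local theorem

We show that if $|F+H|$ is close to $|F|$, then $H$ is locally close to a multiple of $F$. No lower bound on $|F|$ and no information on its zeros is required.

In this section $s\in\{p,\infty\}$, $M\ge16$ and $N\ge2$. Put $\Lambda(M)=(\log\log M)^{1/s}$, so that $\Lambda=1$ when $s=\infty$. Functions are holomorphic near the closed disc or ball in question.

**Lemma 6.** Let $|g|\le M$ on $D_1$ and $\eta=\||g+1|-|g|\|_{L^s(D_1)}$. If $\Lambda(M)\eta\le c$, then $g(0)\ne0$ and $|g'(0)|\le C\eta|g(0)|$.

*Proof.* Put $q=g+\frac12$, $\sigma=\big||g+1|-|g|\big|$ and $u=\operatorname{Re}(q^2)-1$. Then
$$\sigma=\frac{2|\operatorname{Re}q|}{|q+\frac12|+|q-\frac12|}\ge\frac{|\operatorname{Re}q|}{|q|+\frac12}.\tag{5}$$
Where $u\ge-\frac12$, we have $2(\operatorname{Re}q)^2\ge|q|^2+\frac12$, and hence $\sigma\ge\frac12$.

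We claim that $u<0$ on $D_{1/8}$. For $s=\infty$ this is immediate. For $s<\infty$,
$$\operatorname{area}\{u\ge-\tfrac12\}\le(2\eta)^s\le 2c/\log\log M.$$
In particular $u<-\frac12$ somewhere in $D_{1/8}$. If $u$ vanished at some $\zeta_0\in D_{1/8}$, then (NPS) would apply on $D(\zeta_0,\frac12)$ with $\beta\le3\log M$. For small $c$ this contradicts the area bound, which proves the claim.

Thus $\operatorname{Re}(2-q^2)>1$ on $D_{1/8}$, and so $|2-q^2|\asymp(1+|q|)^2$ there. By the Schwarz lemma, a holomorphic function with positive real part on a disc has modulus comparable to its central value on the half disc. Therefore $1+|q|\asymp A:=1+|q(0)|$ on $D_{1/16}$. Now (5) and interior estimates for the harmonic function $\operatorname{Re}q$ give
$$|\operatorname{Re}q(0)|+|q'(0)|\le CA\eta.$$
Finally, $|g(0)|=|q(0)-\frac12|\ge A/8$. This is clear if $|q(0)|\ge1$. Otherwise it follows from $A\le2$ and $|\operatorname{Re}q(0)|\le\frac14$. ∎

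We will apply Lemma 6 to $F/H$ along a contour that avoids the zeros of $H$. Put
$$r=c_1N^{-2},\qquad\rho=c_2N^{-4},$$
where $c_1$ is a small absolute constant and $c_2$ is much smaller. In particular $4\rho\le r$.

**Lemma 7.** Let $|H|\le1$ on $D_1$ and $t:=\sup_{D_r}|H|\ge e^{-N}$. There is a domain $\Omega$ with connected boundary such that $D_r\subset\Omega\subset D_{1/2}$ and $t/2\le|H|\le2t$ within distance $2\rho$ of $\partial\Omega$.

*Proof.* We may assume that $H$ is nonconstant. Let $U$ be the component of $\{|H|<t\}\cap D_{1/2}$ containing $D_r$. Suppose that $w\in\overline U$, that $R\le\frac12$, and that $\overline U$ meets $\partial D(w,R)$. By (B) and the two-constants theorem,
$$\log|H(\zeta)|\le\log t+CN(|\zeta-w|/R)^{1/2}\qquad(\zeta\in D(w,R)).$$
So there is an absolute constant $c_0$ with
$$|H|\le2t\quad\text{on }D(w,c_0RN^{-2}).\tag{6}$$

If $\overline U$ meets $\partial D_{1/2}$, use (6) with $w=0$ and $R=\frac12$. For small $c_1$, Cauchy's estimate shows that $H$ varies by at most $t/2$ on $D_{2r}$. Take $\Omega=D_r$.

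Otherwise take $\Omega=U$. It is simply connected by the maximum principle, so its boundary is connected. Also $|H|=t$ on $\partial\Omega$. For $w\in\partial\Omega$, use (6) with $R=r$. For small $c_2$, Cauchy's estimate gives $|H-H(w)|\le t/2$ on $\overline{D(w,2\rho)}$. ∎

**Lemma 8.** Let $|H|\le1$ and $|F|\le M$ on $D_1$. Let $\eta$ be the $L^s$ norm of $|F+H|-|F|$ on $D_1\setminus D_{r/2}$. Then there is $\lambda\in\mathbb C$ with
$$\sup_{D_r}|H-\lambda F|\le C_1N^{17}\Lambda(M)\eta+e^{-N}.$$

*Proof.* If $t=\sup_{D_r}|H|$ is at most the right side, take $\lambda=0$. Otherwise take $\Omega$ from Lemma 7, and let $V$ be the $\rho$-neighborhood of $\partial\Omega$.

For $w\in V$ consider $g(\zeta)=(F/H)(w+\rho\zeta)$. It satisfies $|g|\le2e^NM$ and
$$\||g+1|-|g|\|_{L^s(D_1)}\le2\rho^{-2}\eta/t.$$
Since $\Lambda(2e^NM)\le CN\Lambda(M)$ and $t>C_1N^{17}\Lambda(M)\eta$, Lemma 6 applies when $C_1$ is large. So $F/H$ has no zero in $V$, and its logarithmic derivative there is at most $C\rho^{-3}\eta/t$ in modulus.

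Any two points of $\partial\Omega$ are joined in $V$ by a path of length at most $C/\rho$. Indeed, a maximal $\rho/4$-separated subset of $\partial\Omega$ has at most $C\rho^{-2}$ points, and the discs of radius $\rho/3$ about them cover the connected set $\partial\Omega$.

Fix $w_0\in\partial\Omega$ and put $\lambda=H(w_0)/F(w_0)$. Integrate the logarithmic derivative along these paths. At each point of $\partial\Omega$, some logarithm of $\lambda F/H$ then has modulus at most $CN^{16}\eta/t\le1$. Hence $|H-\lambda F|\le CN^{16}\eta$ on $\partial\Omega$. The maximum principle finishes the proof. ∎

**Proposition 9.** Let $|H|\le1$ and $|F|\le M$ on $B_2\subset\mathbb C^d$, with $F\not\equiv0$. Then there is $\lambda\in\mathbb C$ with
$$\sup_{B_{r/4}}|H-\lambda F|\le CN^{4d+13}\Lambda(M)\,\big\||F+H|-|F|\big\|_{L^s(B_2)}+Ce^{-N}.$$

*Proof.* Let $a$ maximize $|F|$ on $\overline{B_{r/2}}$, and put $\lambda=H(a)/F(a)$. For a unit vector $\omega$, apply Lemma 8 on the line $\zeta\mapsto a+\zeta\omega$. Denote the resulting norm, multiplier and upper bound by $\eta(\omega)$, $\lambda_\omega$ and $E(\omega)$. If $z\in B_{r/2}$ lies on this line, then
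$$|H(z)-\lambda F(z)|=\Big|(H-\lambda_\omega F)(z)-\frac{F(z)}{F(a)}(H-\lambda_\omega F)(a)\Big|\le2E(\omega).$$
By the mean value inequality, $\sup_{B_{r/4}}|H-\lambda F|$ is therefore at most $C$ times the spherical mean of $E$.

The norm $\eta(\omega)$ involves only $|\zeta|\ge r/2$. So polar coordinates and Hölder's inequality bound the spherical mean of $\eta$ by $Cr^{2-2d}\||F+H|-|F|\|_{L^s(B_2)}$. Since $r^{2-2d}\asymp N^{4d-4}$, the result follows. ∎

## 4. Proofs of Theorems 1 and 4

We now glue the local multipliers. The general idea of passing from local to global stability through connectivity also appears in [CDDL].

If $\varepsilon=0$, then $G$ is a unimodular multiple of $F$. So assume $\varepsilon>0$, and put
$$M=16+1/\varepsilon,\qquad\varepsilon_*=\min\{\varepsilon_W,\ \varepsilon(\log\log M)^{1/p}\}\ge\varepsilon.$$

**Proposition 10.** Let $\|F\|=1$ and $N\ge2$. There is a locally Lipschitz $\varphi$ with $|\varphi|\le1$ and
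$$\|G-\varphi F\|+\|F\nabla\varphi\|\le CN^\kappa\varepsilon_*+CN^2e^{-N}\operatorname{dist}(F,G).$$

*Proof.* Rotate $G$ so that $H=G-F$ has norm $\operatorname{dist}(F,G)$, and put $\sigma=|G|-|F|$. Take $s=\infty$ if $\varepsilon_*=\varepsilon_W$, and $s=p$ otherwise.

Let $a$ run over a cubic lattice of spacing $cr$. Choose a smooth partition of unity $\psi^a$ with bounded overlap, with $\psi^a$ supported in $B(a,r/4)$ and $|\nabla\psi^a|\le C/r$. Put
$$m_a=\sup_{B_2}|H_a|+M^{-1}\sup_{B_2}|F_a|.$$
Proposition 9, applied to $H_a/m_a$ and $F_a/m_a$, gives $\lambda_a$ such that on $B(a,r/4)$
$$|H-\lambda_aF|e^{-|z|^2/2}\le E_a:=CN^{4d+13}\Lambda(M)\|\sigma_a\|_{L^s(B_2)}+Ce^{-N}m_a.$$
Average over lattice cells and use (3) with $R=3$. Since $1/M\le\varepsilon$,
$$\Big(\sum_ar^{2d}E_a^p\Big)^{1/p}\le CN^{4d+13}\varepsilon_*+Ce^{-N}\|H\|.$$

Set $\varphi_0=1+\sum_a\lambda_a\psi^a$. Then
$$G-\varphi_0F=\sum_a(H-\lambda_aF)\psi^a,\qquad F\nabla\varphi_0=-\sum_a(H-\lambda_aF)\nabla\psi^a.$$
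As $1/r\asymp N^2$, the required estimate holds for $\varphi_0$.

Finally let $\varphi=\varphi_0/\max(1,|\varphi_0|)$. Then $|\nabla\varphi|\le|\nabla\varphi_0|$ and $|\varphi_0-\varphi||F|\le|G-\varphi_0F|+|\sigma|$, so the estimate holds for $\varphi$ too. ∎

**Upper bounds.** Apply the Poincaré inequality to the real and imaginary parts of $\varphi$, and use (4):
$$\operatorname{dist}(F,G)\le C(1+P)\big(N^\kappa\varepsilon_*+N^2e^{-N}\operatorname{dist}(F,G)\big).$$
Take $N$ to be a large multiple of $\log(2+P)$ and absorb the last term. This gives
$$\operatorname{dist}(F,G)\le C(1+P)\log^\kappa(2+P)\,\varepsilon_*,$$
which contains the upper bounds in Theorems 1 and 3(a).

For (1), note that $\operatorname{dist}(F,G)\le3$, and take $N$ to be a large multiple of $\log(1/\varepsilon)$ in Proposition 10. Rescaling test functions shows that $\Pi_F(Kt)\le K\Pi_F(t)$ for $K\ge1$. So (1) and (4) give the upper bound in (2).

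**Lower bounds.** The choice $G=(1+t)F$ shows that $\omega_F(t)\ge t$.

Next let $-1\le\varphi\le1$ and $\|F\nabla\varphi\|\le t$. Put $G=T(e^{ic\varphi}F)$ with a small constant $c$. By Lemma 5, $\|G-e^{ic\varphi}F\|\le t$, and so $\varepsilon\le t$. Given $|\tau|=1$, choose $\lambda\in[-1,1]$ minimizing $|e^{ic\lambda}-\tau|$. Then
$$|\varphi-\lambda|\le C|e^{ic\varphi}-e^{ic\lambda}|\le2C|e^{ic\varphi}-\tau|.$$
Hence $\inf_\lambda\|(\varphi-\lambda)F\|\le C(\operatorname{dist}(F,G)+t)\le C\omega_F(t)$. This proves the lower bound in (2).

In particular $\Pi_F(t)\le CL(F)t$ for small $t$. Applying this to small multiples of any bounded test function gives $P\le CL(F)$. Theorems 1 and 4 are proved. ∎

## 5. Proving Poincaré inequalities

Let $\varphi$ be real, bounded and locally Lipschitz. In this section put
$$H=T(\varphi F),\quad v=\varphi F-H,\quad m_a=\sup_{B_1}|H_a|,\quad\alpha_a=\int_{B_1}(|v_a|+|\bar\partial v_a|).$$
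Since $\bar\partial v=F\bar\partial\varphi$, Lemma 5 and (3) give
$$\|m_a\|_{L^p(da)}\le C\|H\|,\qquad\|v\|+\|\alpha_a\|_{L^p(da)}\le C\|F\nabla\varphi\|.\tag{7}$$

**Lemma 11.** There are constants $c_3,c_4>0$ with the following property. Let $0<\theta\le1$ and $z\in B_{1/2}$. Suppose that $|H_a(z)|>\theta m_a$ and $\alpha_a\le c_4\theta^{2d+1}m_a$. Then on $B(z,c_3\theta)$,
$$|H_a/H_a(z)-1|\le\tfrac12\qquad\text{and}\qquad\operatorname{Re}(F_a/H_a)\ne0.$$

*Proof.* We first prove the following. If $q$ is holomorphic near $\overline{B_1}$, $\operatorname{Re}q(0)=0$, $\psi$ is real and Lipschitz, and $w=\psi q-1$, then
$$\int_{B_1\setminus B_{1/4}}(|w|+|\bar\partial w|)\ge c.\tag{8}$$
By averaging over complex lines we may assume $d=1$. By the maximum principle, the component of $\{\operatorname{Re}q=0\}$ through $0$ reaches the unit circle. So it contains a continuum $\Gamma\subset\{\frac12\le|\zeta|\le\frac34\}$ of diameter at least $\frac14$. On $\Gamma$ we have $\operatorname{Re}w=-1$.

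Let $\chi$ be a fixed cutoff supported in $\{\frac14<|\zeta|<1\}$ and equal to $1$ on the smaller annulus. Take $\nu$ from (T). The Cauchy–Pompeiu formula and Fubini's theorem give
$$c\le\nu(\Gamma)\le\Big|\int\chi w\,d\nu\Big|\le\frac1\pi\int|\bar\partial(\chi w)|,$$
which proves (8).

Now Cauchy's estimate gives the first conclusion of the lemma on $B(z,2c_3\theta)$ when $c_3$ is small. Suppose that $\operatorname{Re}(F_a/H_a)$ vanishes at some $z'\in B(z,c_3\theta)$. Rescale $B(z',c_3\theta)$ to the unit ball and apply (8) with $q=F_a/H_a$ and $w=v_a/H_a$. We obtain $c\le C\theta^{-2d-1}\alpha_a/m_a$, which is false for small $c_4$. ∎

**Completion of the proof of Theorem 3(a).** Assume $L_W=L_W(F)<\infty$. Subtracting a constant from $\varphi$ and rescaling, we may assume that $|\varphi|\le1$ and
$$V:=\inf_\lambda\|(\varphi-\lambda)F\|=\|\varphi F\|.$$
Put $A=\|F\nabla\varphi\|$, $G=F+i\theta H$ and $\sigma=|G|-|F|$, where $0<\theta\le1$. We claim that
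$$|\sigma_a(z)|\le C\theta^2m_a+C\theta^{-2d-1}\alpha_a\qquad(z\in B_{1/2}).\tag{9}$$

Since $|\sigma_a|\le\theta|H_a|$, we may assume that $|H_a(z)|>\theta m_a$ and $\alpha_a\le c\theta^{2d+2}m_a$ with $c$ small. By Lemma 11, the real part of $q=F_a/H_a$ has constant sign on $B(z,c_3\theta)$. So $|q|\asymp|q(z)|$ on the half ball $B'$.

The mean over $B'$ of $|\varphi(a+\cdot)q-1|=|v_a/H_a|$ is at most $\theta/2$. Since $|\varphi|\le1$, this forces $|q(z)|\ge c$. Since $\varphi$ is real, we also have $|\operatorname{Im}q|\le|q|\,|\varphi(a+\cdot)q-1|$. The mean value property then gives $|\operatorname{Im}q(z)|\le C\theta|q(z)|$. Therefore
$$|\sigma_a(z)|\le m_a\,\frac{2\theta|\operatorname{Im}q(z)|+\theta^2}{|q(z)|}\le C\theta^2m_a,$$
which proves (9).

By (3), (7) and (9), $\varepsilon_W\le C\theta^2V+C\theta^{-2d-1}A$. On the other hand,
$$\operatorname{dist}(F,G)\ge\theta\inf_{\lambda\in\mathbb C}\|H-\lambda F\|\ge\theta(V-CA).$$
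Thus $V\le CA+CL_W(\theta V+\theta^{-2d-2}A)$. Taking $\theta=c/(1+L_W)$ gives $V\le C(1+L_W)^{2d+3}A$. ∎

Lemma 11 also gives a criterion for the Poincaré inequality. Call a point $a$ *$K$-flat* if $F$ has no zero in $B(a,1/K)$ and $|\partial F/F-\bar a|\le K$ there. Here $\partial F$ is the complex gradient. A $K$-flat point is $K'$-flat for all $K'\ge K$.

**Proposition 12.** There is $K=K(d,p)$ such that, for nonzero $F\in\mathcal F^p$, if the set of $K$-flat points is bounded, then $P(F)<\infty$.

*Proof.* Using (7), fix $\theta=\theta(d,p)$ so that $\theta\|m_a\|_{L^p(da)}\le\frac15\|H\|$.

Suppose the hypotheses of Lemma 11 hold with $z=0$. Then on $B_{c_3\theta}$ the function $F_a$ is a constant times a product of two holomorphic functions with positive real part. Hence $|\partial F_a/F_a|\le C/\theta$ on the half ball. This says that $a$ is $K$-flat for a suitable $K(d,p)$. Consequently, if $a$ is not $K$-flat,
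$$|H_a(0)|\le\theta m_a+C\theta^{-2d-1}\alpha_a.$$
Let $Y$ be a ball containing all $K$-flat points. Integrating in $a$ gives
$$\|H1_{Y^c}\|\le\tfrac15\|H\|+C\|F\nabla\varphi\|.\tag{10}$$

If $P(F)=\infty$, there are test functions $\varphi_n$ with $\|\varphi_nF\|=\inf_\lambda\|(\varphi_n-\lambda)F\|=1$ and $\|F\nabla\varphi_n\|\to0$. The functions $H_n=T(\varphi_nF)$ satisfy $\|H_n-\varphi_nF\|\to0$. A subsequence converges locally uniformly to an entire function $H_\infty$. The quotient $H_\infty/F$ is real off the zeros of $F$, so it is a real constant $\lambda$. By (10) and Fatou's lemma, $\limsup\|H_n-\lambda F\|\le\frac25$. This contradicts $\|(\varphi_n-\lambda)F\|\ge1$. ∎

## 6. Bounded zero density

**Lemma 13.** Let $F\in\mathcal F^p$ be nonzero with bounded zero density. Then $F_a=e^{Q^a}\Phi^a$, where each $Q^a$ is a holomorphic polynomial of degree at most $2$, and the $\Phi^a$ lie in a compact family of nonzero entire functions.

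*Proof.* Constants here may depend on $F$. Put $h=\log|F|$ and $\mu=\Delta h$. Let $\chi$ be a smooth, radial, compactly supported probability density, and put $\chi_R=R^{-2d}\chi(\cdot/R)$.

We can write $\chi_2-\chi_1=\Delta k$ with $k$ smooth and compactly supported. So
$$h*\chi_{2R}-h*\chi_R=R^{2-2d}k(\cdot/R)*\mu.$$
For $R\ge1$, the third derivatives of the right side are uniformly $O(1/R)$.

Since $h$ is subharmonic and $h\le|z|^2/2+C$, the mean of $|h|$ on $B_R$ is $O(R^2)$. So the third derivatives of $h*\chi_R$ tend to $0$ pointwise as $R\to\infty$. Summing over dyadic $R$ shows that $w=h*\chi$ has bounded third derivatives.

The complex Hessian of $w$ is positive semidefinite with bounded trace, so it is bounded. Taylor's formula therefore gives
$$w(a+z)=\operatorname{Re}R^a(z)+O(1+|z|^3)$$
uniformly in $a$, where $R^a$ is a holomorphic polynomial of degree at most $2$.

Moreover $w-h\ge0$ is the convolution of $\mu$ with an integrable, compactly supported kernel. So its integrals over unit balls are bounded. Hence $\Phi^a=F(a+\cdot)e^{-R^a}$ satisfies
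$$\log|\Phi^a|\le C(1+|z|^3),\qquad\int_{B_1}\log|\Phi^a|\ge-C.$$
Montel's theorem completes the proof. ∎

**Proof of Theorem 3(b).** Necessity is part of Theorem 1. For sufficiency, we claim that for each $\theta>0$ there is $C_\theta$, depending on $F$, such that for all $a$ and all entire $H$,
$$\sup_{B_1}|\sigma_a|\le\theta\sup_{B_2}|H_a|+C_\theta\|\sigma_a\|_{L^p(B_2)},\qquad\sigma=|F+H|-|F|.\tag{11}$$
Given this, (3) yields $\varepsilon_W\le C\theta\operatorname{dist}(F,G)+CC_\theta\varepsilon$. Part (a) with a small $\theta$ then gives $L(F)<\infty$.

Suppose (11) fails. By Lemma 13, after normalizing and passing to a subsequence, we obtain:

- functions $F_n=e^{Q_n}\Phi_n$ with $\deg Q_n\le2$ and $\Phi_n\to\Phi\not\equiv0$;
- functions $H_n$ with $|H_n|\le1$ on $B_2$ and $H_n\to H$ locally uniformly there.

These are such that $\sigma_n=|F_n+H_n|-|F_n|$ tends to $0$ in $L^p(B_2)$, while $\sup_{B_1}|\sigma_n|\ge\theta$. Since $|\sigma_n|\le|H_n|$, we have $H\not\equiv0$. We pass to further subsequences freely.

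Let $b_n$ be the norm of the polynomial $Q_n-Q_n(0)$, and suppose $b_n\to\infty$. Then $(Q_n-Q_n(0))/b_n$ tends to a nonconstant polynomial $R$. Choose a closed cube in $B_2$ on which $H$, $\Phi$ and one real partial derivative of $\operatorname{Im}R$ have no zeros. There the corresponding derivative of $\arg(F_n/H_n)$ has constant sign and size comparable to $b_n$. So $g=F_n/H_n$ satisfies $\operatorname{Re}g\ge|g|/2$ on a fixed proportion of the cube. At such points $|g+1|-|g|\ge\frac12$, so $\sigma_n\ge|H_n|/2$. This contradicts $\sigma_n\to0$ in $L^p$.

So $b_n$ is bounded. After changing $\Phi_n$ and $\Phi$, we may write $F_n=\lambda_n\Phi_n$ with $\lambda_n>0$.

If $\lambda_n$ converges, then $\sigma_n$ converges uniformly on $B_1$, necessarily to $0$. This is a contradiction.

If $\lambda_n\to\infty$, then $\sigma_n\to\operatorname{Re}(H\overline\Phi)/|\Phi|$ off the zeros of $\Phi$. This limit vanishes, so $H=it\Phi$ for a real constant $t$. Then
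$$|\sigma_n|\le|H_n-it\Phi_n|+(|\lambda_n+it|-\lambda_n)|\Phi_n|\to0$$
uniformly on $B_1$, again a contradiction. ∎

**Proof of Theorem 3(c).** The translates $F(a+\cdot)$ span a finite-dimensional space. After normalization they therefore lie in a compact family of nonzero entire functions. By Jensen's formula, $F$ has bounded zero density.

By compactness, each ball $B(a,1/K)$ also contains a point where $|\partial F/F|\le C_{F,K}$. So the set of $K$-flat points is bounded. Apply Proposition 12 and part (b). ∎

## 7. Proof of Theorem 2

We construct an $F$ that, near a sequence of distant points, is almost equal to a tiny Gaussian outside a union of thin needles. The needles have small area, so the $L^p$ norm hardly sees them. Yet $F$ has no flat points there.

Let $S_n=\{v\in\mathbb C:\operatorname{dist}(v,[0,1])<4/n\}$. The next lemma is a quantitative form of Runge's pole-pushing argument.

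**Lemma 14.** For all large $n$ there is a multiset $Z_n\subset\{8^{-n}\le|\xi|\le2\}$ with at most $e^{Cn}$ elements, containing $1$ at least $n^2$ times, such that
$$\Big|\prod_{\xi\in Z_n}(1-\xi/v)-1\Big|\le\frac1n\qquad(v\notin S_n).$$

*Proof.* Put $v_j=1-j/n$, $\ell_j=2n3^j$ and $R_0=1/(v-1)$. Suppose that $j<n$ and that $R_j$ is a polynomial in $1/(v-v_j)$ without constant term. Put $A_j=\sup_{|v-v_j|\ge1/n}|R_j|$. By Cauchy's estimates,
$$R_j=\sum_{k\ge1}c_k(v-v_{j+1})^{-k},\qquad|c_k|\le A_j(2/n)^k.$$
Let $R_{j+1}$ be the sum of the first $\ell_j$ terms. Then $A_{j+1}\le2^{\ell_j+1}A_j$, and $|R_{j+1}-R_j|\le2^{-\ell_j}A_j$ outside $S_n$. Since $A_0=n$, induction gives $A_j\le2^{\ell_j-n}$. So $|R_n-R_0|\le n2^{-n}$ outside $S_n$.

The function $\Psi=(v-1)R_n$ is a polynomial in $1/v$ of degree at most $2n3^n$, and $\Psi(1)=0$. Each step preserves the coefficient $c_1=1$, so $\Psi(\infty)=1$. By the maximum principle, $|\Psi-1|\le2n2^{-n}$ outside $S_n$. Hence $\Psi=\prod(1-\xi/v)$ with all $\xi\in S_n$.

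Delete the factors with $|\xi|<8^{-n}$. Outside $S_n$ their product is $1+O(n^2(3/8)^n)$. The remaining product, raised to the power $n^2$, has the required properties. ∎

It suffices to construct $F$ as a function of one variable. Indeed, regard it as a function of $z_1$ on $\mathbb C^d$. All norms change by a fixed factor, and a $K$-flat point $a$ has a $K$-flat first coordinate and $|a_j|\le K$ for $j\ge2$. The normalization $\|F\|=1$ can be imposed at the end.

**Construction.** Fix $K\ge\max\{1,K(d,p),2K(d,1)\}$ and put $b=4K$. With $n_0$ large and $n\ge n_0$, define
$$N_n=\sum_{j=n_0}^n\#Z_j,\qquad X_n=b(N_n+1),\qquad F(z)=\prod_{n\ge n_0}\prod_{\xi\in Z_n}\big(1-e^{b(z-X_n)}/\xi\big).$$
Write the factors as $1-e^{b(z-z_k)}$, $k\ge1$. Enumerate them block by block, placing $n^2$ copies of $\xi=1$ last in block $n$.

In block $n$, $x_k=\operatorname{Re}z_k$ lies in $[X_n-n,X_n+1]$. The last $n^2$ factors of the block have $x_k=X_n$, and the others have $k\le N_n-n^2$. Consequently
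$$x_k\ge b(k+1)\quad\text{for all }k.\tag{12}$$
So the product converges, and for $z=x+iy$,
$$\log|F(z)|\le\sum_{k\ge1}\log\big(1+e^{b(x-b-bk)}\big)\le\tfrac12(x-b)_+^2+C.$$
Hence $|F(z)|e^{-|z|^2/2}\le Ce^{-b|x|-y^2/2}$.

**The Poincaré and Cheeger constants.** Let $a=x+iy$ be $K$-flat. Average $F'/F$ over the vertical segment of length $2\pi/b$ centered at $a$. The result is $bm$, where $m=\#\{k:x_k<x\}$. So $|bm-\bar a|\le K$.

If $m\ge1$, then (12) gives $x-bm\ge b>K$, which is impossible. Thus $m=0$ and $|a|\le K$. Proposition 12 shows that $F$ has finite Poincaré constant for the exponents $p$ and $1$.

If $a$ is $K(d,1)$-flat for $F(z/\sqrt2)^2$, then $a/\sqrt2$ is $K$-flat for $F$. So Proposition 12 with exponent $1$ also applies to $F(z/\sqrt2)^2$. Thus both $|F|e^{-|z|^2/2}$ and its square have positive Cheeger constants.

**The hidden Gaussians.** Put
$$U_n(z)=\prod_{k\le N_n}\big(-e^{b(z-z_k)}\big)=\gamma_ne^{a_nz},\qquad a_n=X_n-b,\qquad t_n=\|U_n\|.$$
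Since $N_n\le e^{Cn}$,
$$t_n\ge c|\gamma_n|=c\exp\Big(-b\sum_{k\le N_n}x_k\Big)\ge\exp(-e^{Cn}).\tag{13}$$

Consider the strip $|x-X_n|\le n$. The zeros of earlier blocks lie at least $bn^2-n-1$ to its left. The zeros of a block $j>n$ lie at least $bj^2-2j$ to its right. Since $\#Z_j\le e^{Cj}$, it follows that on this strip
$$F(z)=U_n(z)\,\big(1+O(1/n)\big)\prod_{\xi\in Z_n}(1-\xi/v),\qquad v=e^{b(z-X_n)}.$$
By Lemma 14, $|F-U_n|\le C|U_n|/n$ outside the set
$$E_n=\{z:v\in S_n\}\cup\{z:|x-X_n|>n\}.$$

The probability measure $t_n^{-p}|U_n|^pe^{-p|z|^2/2}dz$ is a Gaussian of fixed variance centered at $X_n-b$. Its image under $z\mapsto v$ has density at most
$$C|v|^{-2}\exp\big(-\tfrac p2(b^{-1}\log|v|+b)^2\big),$$
which is bounded. Since $S_n$ has area $O(1/n)$, the set $E_n$ has probability $O(1/n)$. In particular, for large $n$, $t_n\le C\|F1_{\{x\ge X_n-n\}}\|$, so $t_n\to0$.

**The competitors.** Let $G_n=F-2U_n$, so that $G_n\to F$. Pointwise,
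$$\big||G_n|-|F|\big|\le2\min(|U_n|,|F-U_n|).$$
Use the first bound on $E_n$ and the second outside $E_n$. This gives
$$\varepsilon_n\le Cn^{-1/p}t_n.\tag{14}$$

For $|\tau|=1$ we have $G_n-\tau F=(1-\tau)F-2U_n$. If $|1-\tau|\,\|F\|\le t_n$, this has norm at least $t_n$. Otherwise its restriction to the unit disc has norm at least $c_Ft_n$ for large $n$, because $\|U_n1_{D_1}\|=o(t_n)$. Therefore $\operatorname{dist}(F,G_n)\ge c_Ft_n$, and in particular $\varepsilon_n>0$.

The function $t(\log\log(1/t))^{1/p}$ is increasing near $0$. So (13) and (14) give
$$\varepsilon_n\big(\log\log(1/\varepsilon_n)\big)^{1/p}\le Ct_n\le C_F\operatorname{dist}(F,G_n).$$
This proves Theorem 2. ∎
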